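\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hT}{\smash{\widehat\Theta}}
\begin{document}
\title[Continuity for Carath\'eodory delay equations]
{A single estimate for the continuity of\\ Carath\'eodory delay differential equations\\ and of their skew-product semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Longo, Novo and Obaya proved that the solutions of Carath\'eodory equations with a constant delay depend continuously on the vector field and on the initial datum, for several strong and weak topologies of integral type, and that they generate continuous skew-product semiflows. We give a short, self-contained proof of these results. One differential inequality covers all the topologies, with continuous functions or a Sobolev space as the phase space. The proof needs no comparison of topologies, no limits of measures and no earlier theorem on continuous dependence.
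\end{abstract}
\maketitle

\section{Introduction}
\noindent This note concerns the delay differential equation
\begin{equation}\label{eq:dde}
\dot x(t)=f\big(t,x(t),x(t-1)\big),
\end{equation}
where $f$ is measurable in time and locally Lipschitz in the space variables. To study \eqref{eq:dde} as a dynamical system, one needs a topology on the vector fields for which both the time translations and the solutions are continuous. The main result of Longo, Novo and Obaya~\cite{LNO} is that a list of strong and weak topologies of integral type have this property, each under suitable bounds on the vector fields. Our aim is to prove that result, in all of its cases, by one elementary argument.
\par\smallskip
For ordinary differential equations the question was studied by Miller and Sell~\cite{MS1,MS2}, Artstein~\cite{Ar} and Longo et al.~\cite{LNO1,LNO2}, among others. The proof in \cite{LNO} reduces \eqref{eq:dde} to that setting by the method of steps and then invokes theorems of \cite{MS1,LNO2}. It reaches the pointwise topologies through two theorems on equivalence of topologies, and it transfers the bounds to limiting equations by compactness and differentiation of measures. The continuity of the translations is also derived from earlier work, and the Sobolev spaces require separate estimates. The later paper \cite{LNO3}, on monotone equations, builds on these results, and \cite{LNOS} treats generalized equations without delay.
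\par\smallskip
We instead measure the difference of two vector fields along one comparison path. In each of the two space variables, this path follows the perturbed solution if the topology is uniform in that variable. If the topology is only pointwise there, the path follows a step function close to the limit solution. Gronwall's inequality then settles all cases together. The limiting equations are reached by density, so we never need to know that they inherit any bounds.
\par\smallskip
The individual devices are known. Freezing a solution on short intervals is classical in averaging; see Krasnosel'ski\u{\i} and Kre\u{\i}n~\cite{KK} and Kurzweil and Vorel~\cite{KV}. For delay equations with perturbations that are small in the integral sense, see Kharatishvili et al.~\cite{KTG}. Stopped solutions appear in \cite{LNO1,LNO2}, where they are combined with a compactness argument. The splitting into three intervals in Lemma~\ref{lem:transl} comes from \cite[Lemma 2.13]{LNO2} (see also \cite{LNOS}), and our density step is the usual argument for extension by continuity. What is contributed here is the comparison path and the resulting unified proof.
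\par\smallskip
Section~\ref{sec:top} describes all the topologies in a common form. Section~\ref{sec:C} proves the basic estimate, and obtains continuous dependence and the skew-product semiflows for continuous initial data. Section~\ref{sec:Sob} reads off the Sobolev versions from the same estimate, and ends by matching our statements with those of \cite{LNO}. Apart from elementary real analysis, we use only Carath\'eodory's existence and uniqueness theorem.

\section{Spaces of vector fields and their topologies}\label{sec:top}
\noindent We fix $1\le p<\infty$ and write $B_j$ for the closed euclidean ball of radius $j$ about the origin, in $\R^N$ or $\R^{2N}$ according to the context. A \emph{rational interval} is a compact nondegenerate interval with rational endpoints. A \emph{modulus} is a continuous nondecreasing function $\theta\colon[0,\infty)\to[0,\infty)$ with $\theta(0)=0$. A path $\xi$ \emph{admits} $\theta$ if $|\xi(s)-\xi(s')|\le\theta(|s-s'|)$ for all $s,s'$ in its domain. The definitions below are those of \cite{LNO}.

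\begin{defn}
The space $\LC_p$ consists of the Borel functions $f\colon\R\times\R^{2N}\to\R^N$ for which, for every $j\in\N$, the \emph{$m$-bound} and the \emph{$l$-bound}
\[
m^j_f(s)=\sup_{z\in B_j}|f(s,z)|,\qquad
l^j_f(s)=\sup_{\substack{z,z'\in B_j\\ z\ne z'}}\frac{|f(s,z)-f(s,z')|}{|z-z'|}
\]
belong to $L^p_{loc}$. Functions that agree almost everywhere are identified. The \emph{$l_2$-bound} $l^j_{2,f}$ is defined like $l^j_f$, using only pairs $z,z'$ with the same first $N$ coordinates. The \emph{time translation} of $f$ is $f_t(s,z)=f(s+t,z)$.
\end{defn}

\begin{defn}
We consider the following conditions on a set $E\subset\LC_p$. Each is required for every $j\in\N$ and every compact interval $I$.
\begin{itemize}
\item[(M)] $\sup_{f\in E}\int_s^t m^j_f\to0$ as $t-s\to0^+$, uniformly for $s,t\in I$.
\item[(L)] $\sup_{f\in E}\|l^j_f\|_{L^1(I)}<\infty$.
\item[(L$_2$)] $\sup_{f\in E}\|l^j_{2,f}\|_{L^1(I)}<\infty$.
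\end{itemize}
In the language of \cite{LNO}, $E$ has $L^1_{loc}$-equicontinuous $m$-bounds, $L^1_{loc}$-bounded $l$-bounds, and $L^1_{loc}$-bounded $l_2$-bounds, respectively.
\end{defn}

A \emph{suitable set of moduli} is a family $\Theta=(\theta^I_j)$ of moduli, indexed by rational intervals $I$ and $j\in\N$, such that $\theta^I_j\le\theta^J_k$ whenever $I\subset J$ and $j\le k$. We let $\K^I_j$ be the set of paths in $C(I,B_j)$ that admit $\theta^I_j$. A second suitable set $\widehat\Theta=(\hat\theta^I_j)$ gives the sets $\widehat\K^I_j$ in the same way.

\begin{defn}\label{def:top}
For each of the types below, each rational interval $I$ and each index $\alpha$, define a family $\A^I_\alpha$ of \emph{test paths} $I\to\R^{2N}$ as follows. The set $D$ is countable and dense, in $\R^{2N}$ for type $D$ and in $\R^N$ for type $\Theta D$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
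type & index $\alpha$ & test paths\\ \hline
$B$ & $j\in\N$ & $w\in C(I,B_j)$\\
$D$ & $z\in D$ & the constant path $z$\\
$\Theta$ & $j\in\N$ & $w\in\K^I_j$, with values in $\R^{2N}$\\
$\Theta B$ & $j\in\N$ & $(\xi,\eta)$ with $\xi\in\K^I_j$, $\eta\in C(I,B_j)$\\
$\Theta D$ & $(j,u)\in\N\times D$ & $(\xi,u)$ with $\xi\in\K^I_j$\\
$\Theta\hT$ & $j\in\N$ & $(\xi,\eta(\cdot-1))$ with $\xi\in\K^I_j$, $\eta\in\widehat\K^{I-1}_j$
\end{tabular}
\end{center}
The \emph{strong} topologies $\T_B$, $\T_D$, $\T_\Theta$, $\T_{\Theta B}$, $\T_{\Theta D}$, $\T_{\Theta\hT}$ on $\LC_p$, and the \emph{weak} topologies $\sigma_D$, $\sigma_\Theta$, $\sigma_{\Theta D}$, $\sigma_{\Theta\hT}$ on $\LC_1$, are generated respectively by the seminorms
\[
\|h\|_{I,\alpha}=\sup_{w\in\A^I_\alpha}\big\|h(\cdot,w(\cdot))\big\|_{L^p(I)}
\quad\text{and}\quad
\|h\|_{I,\alpha}=\sup_{w\in\A^I_\alpha}\bigg|\int_I h(s,w(s))\,ds\bigg|.
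\]
\end{defn}

We take $p=1$ whenever the topology is weak. Each topology has countably many seminorms and is metrizable. We write $d$ for a metric that induces it, and $\overline E$ for the closure of $E$ in $\LC_p$. The \emph{hull} of $f\in\LC_p$ is $\overline E$ for $E=\{f_t\mid t\in\R\}$, and $f$ is said to satisfy (M), (L) or (L$_2$) when this set $E$ does.

\begin{rmk}\label{rmk:test}
Two facts follow directly from the table.
\begin{itemize}
\item[(i)] Test paths are continuous and take values in a ball that depends only on $\alpha$. Hence $\T_B$ is the finest of these topologies.
\item[(ii)] Let $w\in\A^I_\alpha$, let $J$ be a rational interval, and let $\gamma\colon J\to I$ be $1$-Lipschitz. If $I\subset J$, or if $\gamma$ is constant, then $w\circ\gamma\in\A^J_\alpha$.
\end{itemize}
\end{rmk}

\section{Continuous dependence with phase space $\CC$}\label{sec:C}
\noindent Put $\CC=C([-1,0],\R^N)$, with the supremum norm $\|\cdot\|_\infty$. We recall the basic existence result. It is Carath\'eodory's theorem \cite[Chapter 2]{CL}, applied on successive intervals of length one.

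\begin{thm}\label{thm:exist}
For $f\in\LC_p$ and $\phi\in\CC$, equation \eqref{eq:dde} has a unique maximal solution $x(\cdot,f,\phi)$ that equals $\phi$ on $[-1,0]$. It is continuous on an interval $[-1,b_{f,\phi})$ with $b_{f,\phi}>0$, and locally absolutely continuous on $[0,b_{f,\phi})$. If $b_{f,\phi}<\infty$, it is unbounded.
\end{thm}

The next definition lists the topologies together with their hypotheses.

\begin{defn}\label{def:adm}
A set $E\subset\LC_p$ and a topology $\T$ form an \emph{admissible pair} in each of the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
case & topology $\T$ & conditions on $E$\\ \hline
(a) & $\T_B$ & none\\
(b) & $\T_D$ & (L)\\
(c) & $\sigma_D$ & (M), (L)\\
(d) & $\T_{\Theta B}$ & (M)\\
(e) & $\T_{\Theta D}$ or $\sigma_{\Theta D}$ & (M), (L$_2$)\\
(f) & $\T_{\Theta\hT}$ or $\sigma_{\Theta\hT}$ & (M)
\end{tabular}
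\end{center}
In (d)--(f), $\Theta$ is the suitable set given by the $m$-bounds of $E$:
\begin{equation}\label{eq:theta}
\theta^I_j(r)=\sup_{t\in I,\ f\in E}\int_t^{t+r}m^j_f(s)\,ds .
\end{equation}
In (f), $\hat\theta^I_j=\max\{\theta^I_j,\omega_j\}$, where $\omega_1\le\omega_2\le\cdots$ are given moduli.
\end{defn}

\subsection{Continuity of the solutions}
The following is the central result.

\begin{thm}\label{thm:main}
Let $(E,\T)$ be admissible, let $g_n\to g$ in $(\overline E,\T)$, and let $\phi_n\to\phi$ in $\CC$. In case {\rm(f)}, assume that all the $\phi_n$ admit $\omega_k$ for some fixed $k$. If $0\le T<b_{g,\phi}$, then $T<b_{g_n,\phi_n}$ for large $n$, and
\[
x(\cdot,g_n,\phi_n)\to x(\cdot,g,\phi)\quad\text{uniformly on }[-1,T].
\]
\end{thm}

\begin{proof}
Steps 1--3 treat a sequence $f_n\in E$ converging to some $f\in\overline E$, with $T<b_{f,\phi}$. Step 4 deduces the general case.
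\par\smallskip
\emph{Step 1: stopping.} We may assume that $T$ is positive and rational, and that $\|\phi_n-\phi\|_\infty<1$ for all $n$. Write $x=x(\cdot,f,\phi)$ and $x_n=x(\cdot,f_n,\phi_n)$. Let $T_n$ be the first time in $[0,T]$ at which $|x_n-x|=1$, with $T_n=T$ if there is none. By Theorem~\ref{thm:exist}, $T_n<b_{f_n,\phi_n}$. Set
\[
e_n(t)=\max_{-1\le s\le t}|x_n(s)-x(s)|\qquad(0\le t\le T_n).
\]
It suffices to show that $e_n(T_n)\to0$, since $e_n(T_n)<1$ forces $T_n=T$.

Let $y_n(s)=x_n(\min\{s,T_n\})$ on $[-1,T]$, and for $s\in[0,T]$ put
\[
z_n(s)=\big(y_n(s),y_n(s-1)\big),\qquad z(s)=\big(x(s),x(s-1)\big).
\]
Fix an integer $j\ge2\big(1+\max_{[-1,T]}|x|\big)$, with $j\ge k$ in case (f). Then $z_n$ and $z$ take values in $B_j$, so $|\dot y_n|\le m^j_{f_n}$ a.e.\ on $[0,T]$. In cases (d)--(f), \eqref{eq:theta} therefore gives
\begin{equation}\label{eq:inK}
y_n|_I\in\K^I_j\quad\text{for every rational interval }I\subset[0,T].
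\end{equation}
\par\smallskip
\emph{Step 2: the comparison path.} Fix $\ep\in(0,1)$. Divide $[0,T]$ into finitely many rational intervals, called cells, none of which has $1$ in its interior. If the cells are short enough, there is a function $c=(c^1,c^2)\colon[0,T]\to\R^N\times\R^N$ that is constant in the interior of each cell and satisfies $|c-z|\le\ep$. By density we can take $c$ with values in $D$ in cases (b) and (c), and $c^2$ with values in $D$ in case (e). Define
\begin{align*}
w_n&=z_n, & \lambda_n&=l^j_f &&\text{in cases (a), (d), (f)},\\
w_n&=(y_n,c^2), & \lambda_n&=l^j_f+l^j_{2,f_n} &&\text{in case (e)},\\
w_n&=c, & \lambda_n&=l^j_f+l^j_{f_n} &&\text{in cases (b), (c)}.
\end{align*}
Then $w_n$ takes values in $B_j$. The number $\Lambda=\sup_n\int_0^T\lambda_n$ is finite by admissibility, and it does not depend on $\ep$.

On the interior of any rational interval $I$ contained in a cell, $w_n$ coincides with a member of $\A^I_\alpha$, for an index $\alpha$ independent of $n$. This is clear in cases (a)--(c), and follows from \eqref{eq:inK} in cases (d) and (e). In case (f) we also need $y_n|_{I-1}\in\widehat\K^{I-1}_j$. Either $I-1\subset[-1,0]$, where $y_n=\phi_n$ admits $\omega_j$, or $I-1\subset[0,T]$, where \eqref{eq:inK} applies.

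Now let $\rho_n(s)=(f_n-f)(s,w_n(s))$. For a strong topology, summing over the cells gives
\begin{equation}\label{eq:strong}
\|\rho_n\|_{L^p([0,T])}\to0 .
\end{equation}
For a weak topology, it gives $\int_0^t\rho_n\to0$ for each rational $t\in[0,T]$. These primitives are equicontinuous by (M), because $|\rho_n|\le m^j_{f_n}+m^j_f$, so they converge uniformly. Thus in every case
\[
\delta_n=\max_{0\le t\le T}\bigg|\int_0^t\rho_n(s)\,ds\bigg|\to0 .
\]
\par\smallskip
\emph{Step 3: the estimate.} Almost everywhere on $[0,T_n]$ we have
\[
\dot x_n-\dot x-\rho_n=\big[f_n(\cdot,z_n)-f_n(\cdot,w_n)\big]+\big[f(\cdot,w_n)-f(\cdot,z)\big].
\]
On this interval $|z_n-z|\le2e_n$ and $|c-z|\le\ep$. Each coordinate of $w_n$ is taken from $z_n$ or from $c$, so both $|z_n-w_n|$ and $|w_n-z|$ are at most $2e_n+\ep$. The first bracket vanishes in cases (a), (d) and (f), and in case (e) it involves a change of the delayed variable only. By the choice of $\lambda_n$,
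\begin{equation}\label{eq:key}
|\dot x_n-\dot x-\rho_n|\le\lambda_n\,(2e_n+\ep)\quad\text{a.e. on }[0,T_n].
\end{equation}
Integrating and taking the maximum over $[-1,t]$, we obtain
\[
e_n(t)\le\|\phi_n-\phi\|_\infty+\delta_n+\Lambda\ep+2\int_0^t\lambda_n(s)\,e_n(s)\,ds\qquad(0\le t\le T_n).
\]
Gronwall's inequality yields $\limsup_n e_n(T_n)\le\Lambda\ep\exp(2\Lambda)$. Neither $e_n(T_n)$ nor $\Lambda$ depends on $\ep$, so $e_n(T_n)\to0$.
\par\smallskip
\emph{Step 4: the closure.} Let $g_n\to g$ in $\overline E$ and write $v_n=x(\cdot,g_n,\phi_n)$. If $b_{g_n,\phi_n}>T$, put $S_n=T$. Otherwise, use Theorem~\ref{thm:exist} to choose $S_n\in[0,b_{g_n,\phi_n})$ with $|v_n(S_n)|\ge n$. For each fixed $n$, apply Steps 1--3 to a sequence in $E$ converging to $g_n$, with the constant datum $\phi_n$. This gives $f_n\in E$ such that $b_{f_n,\phi_n}>S_n$ and
\[
d(f_n,g_n)<1/n,\qquad\max_{[-1,S_n]}|x(\cdot,f_n,\phi_n)-v_n|<1/n .
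\]
Then $f_n\to g$, so Steps 1--3 show that $x(\cdot,f_n,\phi_n)\to x(\cdot,g,\phi)$ uniformly on $[-1,T]$. In particular, the sequence $v_n(S_n)$ is bounded. Hence $b_{g_n,\phi_n}>T=S_n$ for large $n$, and $v_n$ has the same uniform limit.
\end{proof}

\subsection{Continuity of the skew-product semiflow}
It remains to deal with the flow on the base.

\begin{lem}\label{lem:transl}
Let $\T$ be any topology of {\rm Definition~\ref{def:top}} and let $E\subset\LC_p$. If $\T$ is weak, assume {\rm(M)}. Then $(t,g)\mapsto g_t$ is continuous from $\R\times\overline E$ to $\LC_p$.
\end{lem}

\begin{proof}
First let $f_n\in E$, $f_n\to f$ and $t_n\to t$. With $h_n=f_n-f$ we have
\[
(f_n)_{t_n}-f_t=(f_{t_n}-f_t)+(h_n)_{t_n}.
\]
Fix a rational interval $I$, and a rational interval $J=[r_0,r_3]$ that contains $I$, $I+t$ and all the $I+t_n$.

The first term tends to $0$ in $\T_B$, and hence in $\T$. Indeed, if $z_1,\dots,z_\nu\in B_j$ form an $\ep$-net of $B_j$, then for a.e.\ $s$
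\[
\sup_{z\in B_j}|(f_{t_n}-f_t)(s,z)|\le\sum_{i=1}^\nu|f(s+t_n,z_i)-f(s+t,z_i)|+\ep\big(l^j_f(s+t_n)+l^j_f(s+t)\big).
\]
The sum tends to $0$ in $L^p(I)$ by continuity of translation in $L^p$. The last term has norm at most $2\ep\|l^j_f\|_{L^p(J)}$, and $\ep$ is arbitrary.

For the second term, let $w\in\A^I_\alpha$. We must estimate $h_n(s,w(s-t_n))$ over $s\in I+t_n$, uniformly in $w$. If $\T$ is strong, let $\gamma(s)$ be the point of $I$ nearest to $s-t_n$. Then $w\circ\gamma\in\A^J_\alpha$ by Remark~\ref{rmk:test}(ii), so $\|(h_n)_{t_n}\|_{I,\alpha}\le\|h_n\|_{J,\alpha}\to0$.

If $\T$ is weak, choose a rational interval $[r_1,r_2]$ in the interior of $I+t$. For large $n$ it lies in $I+t_n$. Let $\pi(s)$ be the point of $[r_1,r_2]$ nearest to $s$, and put $\gamma(s)=\pi(s)-t_n$, which is constant on $[r_0,r_1]$ and on $[r_2,r_3]$. Write $\int_{r_1}^{r_2}=\int_J-\int_{r_0}^{r_1}-\int_{r_2}^{r_3}$ and apply Remark~\ref{rmk:test}(ii) to $w\circ\gamma$ on each interval:
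\[
\bigg|\int_{r_1}^{r_2}h_n(s,w(s-t_n))\,ds\bigg|\le\|h_n\|_{J,\alpha}+\|h_n\|_{[r_0,r_1],\alpha}+\|h_n\|_{[r_2,r_3],\alpha}\to0 .
\]
On the two remaining pieces of $I+t_n$, the integrand is bounded by $m^j_{f_n}+m^j_f$, where $j$ depends only on $\alpha$. By (M), their contribution is as small as we please for all large $n$, once $r_1$ and $r_2$ are close enough to the endpoints of $I+t$. Thus $(f_n)_{t_n}\to f_t$ in both cases.

Finally, let $g_n\to g$ in $\overline E$ and $t_n\to t$. What we have proved, used with the constant time $t_n$, gives $f_n\in E$ with $d(f_n,g_n)<1/n$ and $d\big((f_n)_{t_n},(g_n)_{t_n}\big)<1/n$. Since $f_n\to g$, we have $(f_n)_{t_n}\to g_t$, and therefore $(g_n)_{t_n}\to g_t$.
\end{proof}

We call $E$ \emph{invariant} if $f_t\in E$ for all $f\in E$ and $t\in\R$. In the setting of Lemma~\ref{lem:transl}, $\overline E$ is then invariant as well. For a phase space $X\subset\CC$, define
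\begin{equation}\label{eq:Phi}
\begin{gathered}
\U_X=\{(t,g,\phi)\in[0,\infty)\times\overline E\times X\mid t<b_{g,\phi}\},\\
\Phi(t,g,\phi)=\big(g_t,\,x_t(\cdot,g,\phi)\big),
\end{gathered}
\end{equation}
where $x_t(s,g,\phi)=x(t+s,g,\phi)$ for $s\in[-1,0]$.

\begin{thm}\label{thm:skew}
Let $(E,\T)$ be admissible, in one of the cases {\rm(a)--(e)}, with $E$ invariant. Then $\U_\CC$ is open in $[0,\infty)\times\overline E\times\CC$, and $\Phi$ is a continuous local skew-product semiflow on $\overline E\times\CC$. In particular, this holds on the hull of any function satisfying the conditions of the chosen case.
\end{thm}

\begin{proof}
The semiflow identities follow from uniqueness of solutions. Suppose that $(t_n,g_n,\phi_n)\to(t,g,\phi)\in\U_\CC$, and choose $T\in(t,b_{g,\phi})$. Theorem~\ref{thm:main} gives $t_n<T<b_{g_n,\phi_n}$ for large $n$, so $\U_\CC$ is open. With $x=x(\cdot,g,\phi)$ and $x_n=x(\cdot,g_n,\phi_n)$,
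\begin{equation}\label{eq:seg}
\|(x_n)_{t_n}-x_t\|_\infty\le\|x_n-x\|_{C([-1,T])}+\|x_{t_n}-x_t\|_\infty .
\end{equation}
The right-hand side tends to $0$ by Theorem~\ref{thm:main} and the uniform continuity of $x$ on $[-1,T]$. Lemma~\ref{lem:transl} gives $(g_n)_{t_n}\to g_t$.
\end{proof}

\section{Continuous dependence with phase space $\CC^{1,p}$}\label{sec:Sob}
\noindent Let $\CC^{1,p}(I)$ be the Sobolev space of absolutely continuous functions $x\colon I\to\R^N$ with $\dot x\in L^p(I)$, normed by $\|x\|_{L^\infty(I)}+\|\dot x\|_{L^p(I)}$. We abbreviate $\CC^{1,p}([-1,0])$ to $\CC^{1,p}$. Because the $m$-bounds are in $L^p_{loc}$, every solution belongs to $\CC^{1,p}([0,T])$ for $T<b_{f,\phi}$.

Call an admissible pair \emph{$p$-admissible} if its topology is strong and the condition (L) or (L$_2$), when required, holds with $L^p(I)$ in place of $L^1(I)$. The value $p=1$ is allowed.

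\begin{thm}\label{thm:sob}
Under the hypotheses of {\rm Theorem~\ref{thm:main}}, suppose that $(E,\T)$ is $p$-admissible. Then
\[
x(\cdot,g_n,\phi_n)\to x(\cdot,g,\phi)\quad\text{in }\CC^{1,p}([0,T]).
\]
If moreover $\phi_n\to\phi$ in $\CC^{1,p}$, the convergence holds in $\CC^{1,p}([-1,T])$.
\end{thm}

\begin{proof}
First take $f_n\in E$ converging to $f$, and use the notation of the proof of Theorem~\ref{thm:main}. For large $n$ we have $T_n=T$, so \eqref{eq:key} gives
\[
\|\dot x_n-\dot x\|_{L^p([0,T])}\le\|\rho_n\|_{L^p([0,T])}+\big(2e_n(T)+\ep\big)\|\lambda_n\|_{L^p([0,T])}.
\]
The last norm is bounded independently of $n$ and $\ep$. By \eqref{eq:strong} and $e_n(T)\to0$, the left-hand side tends to $0$.

For $g_n\in\overline E$ and large $n$, we know that $T<b_{g_n,\phi_n}$. The case just proved gives $f_n\in E$ with $d(f_n,g_n)<1/n$ and with $x(\cdot,f_n,\phi_n)$ within $1/n$ of $x(\cdot,g_n,\phi_n)$ in $\CC^{1,p}([0,T])$. Applying that case to $f_n\to g$ proves the first assertion. The second follows by adding the norms on $[-1,0]$.
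\end{proof}

For $p>1$, there is a natural choice of the moduli $\omega_j$ in case (f), namely
\[
\tau_j(r)=\sup\big\{|\phi(s)-\phi(s')|\;\big|\; s,s'\in[-1,0],\ |s-s'|\le r,\ \|\phi\|_{\CC^{1,p}}\le j\big\}.
\]
This function is nondecreasing and subadditive, and $\tau_j(r)\le j\,r^{1-1/p}$ by H\"older's inequality, so it is a modulus.

\begin{thm}\label{thm:skewsob}
Let $(E,\T)$ be $p$-admissible, with $E$ invariant. In case {\rm(f)}, assume that $p>1$ and $\omega_j=\tau_j$. Then \eqref{eq:Phi} is a continuous local skew-product semiflow on $\overline E\times\CC^{1,p}$, with open domain. In particular, this holds on the hull of any function satisfying the conditions of the chosen case.
\end{thm}

\begin{proof}
In case (f), a convergent sequence in $\CC^{1,p}$ is bounded, so its terms admit a common $\tau_k$. Hence Theorem~\ref{thm:sob} applies in every case. The proof of Theorem~\ref{thm:skew} now holds with the $\CC^{1,p}$ norms in \eqref{eq:seg}, since $x_{t_n}\to x_t$ in $\CC^{1,p}$ by continuity of translation in $L^p$.
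\end{proof}

\begin{rmk}
The theorems remain true if $\T$ is replaced by a finer topology $\T'$ from Definition~\ref{def:top}, provided that (M) holds when $\T'$ is weak. Indeed, the closure of $E$ can only shrink, convergence in $\T'$ implies convergence in $\T$, and Lemma~\ref{lem:transl} applies to $\T'$.
\end{rmk}

\begin{rmk}
The statements of \cite{LNO}, numbered as in its arXiv version, are recovered as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
in \cite{LNO} & here\\ \hline
Theorems 3.4, 3.5 & Theorem~\ref{thm:main}, cases (a), (b)\\
Theorem 3.6 & Theorem~\ref{thm:main}, cases (f), (c)\\
Theorem 3.9 & Theorem~\ref{thm:main}, cases (d), (e)\\
Theorem 3.8 & Lemma~\ref{lem:transl}\\
Theorems 3.7, 3.10 & Theorem~\ref{thm:skew}\\
Theorems 4.3, 4.6, Propositions 4.4, 4.7 & Theorem~\ref{thm:sob}, cases (b), (e), (f)\\
Theorems 4.5, 4.8 & Theorem~\ref{thm:skewsob}, cases (b), (e), (f)
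\end{tabular}
\end{center}
For Theorem 3.6(i) and Proposition 4.4(i) of \cite{LNO}, take every $\omega_j$ equal to a common modulus of the $\phi_n$. For Theorems 4.3(i) and 4.5(i), take $\omega_j=\tau_j$.

Two conventions are implicit in \cite{LNO}. The elements of $\CC^{1,p}$ are absolutely continuous, as its H\"older estimate requires. Also, in its Theorems 4.3 and 4.6 the initial data must converge in the norm of $\CC^{1,p}$, since this is part of the conclusion. If they converge only uniformly, Theorem~\ref{thm:sob} still gives convergence on $[0,T]$, under the hypothesis on $\omega_k$ in case (f). The auxiliary results of \cite[Section 2]{LNO} on inheritance of bounds and equivalence of topologies are neither used nor reproved here.
\end{rmk}

\end{document}
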